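\documentclass[preprint]{revtex4}
\usepackage{amsmath}
\newcommand{\as}{\alpha_s}
\newcommand{\T}{\mathbf{T}}
\newcommand{\dd}{{\rm d}}
\newcommand{\dnf}{\delta_{\rm nf}}

\begin{document}

\title{All-Order Non-Factorizable Corrections to Top Quark Pair Production and Decay at a Linear Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The QCD corrections that interconnect the production and the decays of a top quark pair are known at one loop. We show that from two loops on they contain logarithms $L=\ln(m_t/\Gamma_t)$ beyond those of the running coupling. We sum the leading terms $\as^{n+1}L^n$ for $e^+e^-\to t\bar t\to 6f$ analytically, with exact dependence on the number of colours. For the double invariant mass distribution the one-loop correction is multiplied by a single factor, about $0.4$ at $\sqrt s=500$~GeV. For the single mass distribution the result is a Legendre series with exponents given by harmonic numbers. Both formulae are differential in the decay angles and preserve spin correlations.
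\end{abstract}

\maketitle

\section{INTRODUCTION}

At a linear collider the reaction
\begin{equation}
e^+e^-\to t\bar t
\end{equation}
will be observed through the channels
\begin{equation}
\label{six}
e^+e^-\to bW^+\bar bW^-\to b f_1\bar f_1'\,\bar b f_2\bar f_2' .
\end{equation}
Aiming at an accuracy of a few per mill, Biernacik, Ko\l odziej, Lorca and Riemann \cite{BKLR} described (\ref{six}) with initial state radiation (ISR) and, in the narrow width approximation, with the one-loop weak corrections to production. The factorizable electroweak corrections in the pole approximation followed in \cite{KSLR}. Today on-shell production is known to third order in QCD \cite{N3LO}, and the off-shell reaction to next-to-leading order, matched to a parton shower \cite{NLO}.

Less is known about the non-factorizable corrections. They are due to semi-soft gluons, with energies of the order of the top width $\Gamma$, that link different stages of (\ref{six}). They cancel when both top invariant masses are integrated over \cite{FKM}, but they change the mass distributions by several per cent. The one-loop terms were found in \cite{MY,WW} and, in the form needed here, in \cite{BBC}. In \cite{CKSS} the factorizable and non-factorizable corrections were shown to multiply in an abelian theory, and higher orders were estimated at high energy with an effective theory. Two-loop virtual terms have recently been studied for electroweak corrections to a single resonance \cite{ABGS}. For top pairs, the second-order hadronic calculation \cite{BGKLS} infers them by matching to the on-shell limit. The factorization formulae of \cite{boost} apply to highly boosted top quarks. We know of no calculation of the non-factorizable QCD correction to these mass distributions beyond one loop at generic velocities.

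In the present paper we obtain its leading logarithms (LL) at every order. Gluons with energies between $\Gamma$ and the top mass $m$ do not link the stages themselves. They do, however, change the colour charges between which a semi-soft gluon is later exchanged, and this effect does not cancel against virtual corrections. The resulting logarithms are of the non-global type \cite{DS}, which is normally summed numerically. Here the evolution can be solved exactly.

We use the double pole approximation in the continuum, with the top velocity $\beta=(1-4m^2/s)^{1/2}$ and $m_b/m$ held fixed, so that $L=\ln(m/\Gamma)$ is the only large logarithm. As in \cite{BBC}, $M_1$ and $M_2$ are the invariant masses of $bW^+$ and $\bar bW^-$, and all gluons are integrated over. Two observables are considered:
\begin{itemize}
\item[(a)] $\dd\sigma/\dd M_1\dd M_2$, with both $|M_i-m|$ of order $\Gamma$;
\item[(b)] $\dd\sigma/\dd M_1$, with $|M_1-m|$ of order $\Gamma$.
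\end{itemize}
Both may be differential in the production and decay angles. A $W$ boson that enters a measured mass is taken to decay leptonically. The derivation rests on two standard results, the eikonal separation of the stages and the LL equation for soft gluon evolution. They are stated at the beginning of Sections II and III, respectively.

\section{CALCULATING SEMI-SOFT EXCHANGE WITH RETARDED POTENTIALS}

We call a parton hard if its energy $E$ is much larger than $\Gamma$. A hard parton belongs either to the production or to one of the decays, interference between these assignments being suppressed by $\Gamma/E$ \cite{FKM,BBC}. Semi-soft gluons couple to it through a Wilson line that starts at the corresponding vertex. Hard emission in a decay moves the mass $M_i$ out of the peak. Real hard gluons therefore come from the production in case (a), and from the production and the antitop decay in case (b).

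Let $v_1$ and $v_2$ be the four-velocities of $t$ and $\bar t$, with
\begin{equation}
v_1\cdot v_2=\cosh\chi,\qquad \chi=\ln\frac{1+\beta}{1-\beta}.
\end{equation}
We write each resonant propagator as an integral over proper time, as in \cite{MY}. The pair is created at the origin. It decays at $x_i=v_i\tau_i$ in the amplitude and at $x_i'=v_i\tau_i'$ in the conjugate amplitude. For a given hard state, the dependence on the masses is
\begin{equation}
\label{time}
\prod_{i=1,2}\left[\frac{\Gamma}{2\pi}\int_0^\infty\!\dd\tau_i\,\dd\tau_i'\,
e^{-z_i\tau_i-z_i^*\tau_i'}\right]{\cal S},
\qquad z_i=\frac{\Gamma}{2}-i(M_i-m).
\end{equation}
Here ${\cal S}=\langle0|{\cal W}^\dagger(\tau'){\cal W}(\tau)|0\rangle$, and ${\cal W}$ is the time-ordered product of the Wilson lines. ${\cal S}$ is a matrix in the colour space of the hard partons and does not depend on spin.

The factorizable cross section $\dd\sigma_{\rm fact}$ is defined by replacing ${\cal S}$ with the product of the corresponding functions for two isolated on-shell decays, in which the top lines come from $\tau=-\infty$. It contains all corrections to the separate stages, including the radiative tails of the decays. We write
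\begin{equation}
\dd\sigma=\dd\sigma_{\rm fact}\,(1+\dnf).
\end{equation}

We need ${\cal S}$ at one loop, but for any number of hard partons. Each final coloured parton $j$ has a colour generator $\T_j$ and a path from the origin to infinity, which passes through a decay vertex if $j$ is a decay product. Let $J_j$ and $J_j'$ be the unit currents along this path in the amplitude and in its conjugate, and let $\Delta_j=J_j-J_j'$. We use the notation $A(J)=\int J\cdot A$ and
\begin{equation}
(J,K)=\int\dd^4x\,\dd^4y\,J_\mu(x)\,G_R(x-y)\,K^\mu(y),\qquad
G_R(x)=\frac{\theta(x^0)\,\delta(x^2)}{2\pi}.
\end{equation}
For a free field in the Feynman gauge,
\begin{equation}
{\rm T}e^{-igA(J)}=e^{-igA(J)}\,e^{-\frac i2g^2(J,J)},\qquad
[A(J'),A(J)]=i(J',J)-i(J,J').
\end{equation}
Multiplying the first expression by its adjoint for $J'$ gives the operator $e^{-igA(J-J')}$ times the phase $\exp[-\frac i2g^2(J-J',J+J')]$, as in \cite{FV}. At order $g^2$ the only change in QCD is that products of charges become $\T_i\cdot\T_j$. The sum of the real and virtual terms is thus
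\begin{equation}
\label{S1}
{\cal S}^{(1)}=-\frac{g^2}{2}\sum_{i,j}\T_i\cdot\T_j
\Big[i\,(\Delta_i,J_j+J_j')+\langle0|A(\Delta_i)A(\Delta_j)|0\rangle\Big].
\end{equation}

Label the $t\to b$ path by 1 and the $\bar t\to\bar b$ path by 2. The current $\Delta_1$ comes from infinity to $x_1'$, runs to $x_1$, and returns to infinity, both infinite legs being parallel to the $b$ velocity $u$. It lies strictly inside the forward light cone of the origin, and so does $\Delta_2$. This has two consequences.

First, a hard gluon $k$ from the production, with lightlike direction $n_k$, has $\Delta_k=0$. Inside the cone its retarded potential is $n_k^\mu/(4\pi\,n_k\cdot x)$, which is a gradient. Hence
\begin{equation}
\label{drop}
4\pi\,(\Delta_1,J_k)=\lim_{\lambda\to\infty}
\ln\frac{n_k\cdot(x_1+\lambda u)}{n_k\cdot(x_1'+\lambda u)}=0,
\end{equation}
and likewise for $\Delta_2$. All terms with production gluons drop out of (\ref{S1}).

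Second, the term $i=j=1$ differs from that of an isolated decay only by the retarded potential of the half-line $v_1\tau$, $\tau<0$. Every point of this half-line is timelike separated from every point of $\Delta_1$, so the difference vanishes. The same holds for $i=j=2$. The diagonal terms are exactly the factorizable ones.

In case (a) the non-factorizable part is therefore
\begin{align}
\label{Sa}
{\cal S}^{(1)}_{\rm nf}&=\T_1\cdot\T_2\;X,\\
X&=-\frac{g^2}{2}\Big[i(\Delta_1,J_2+J_2')+i(\Delta_2,J_1+J_1')
+\langle0|\{A(\Delta_1),A(\Delta_2)\}|0\rangle\Big],\nonumber
\end{align}
where $X$ does not depend on the hard gluons. If there are none, $\T_1\cdot\T_2=-C_F$, with $C_F=(N^2-1)/2N$ for $N$ colours. Eq.~(\ref{time}) then gives the known one-loop correction $\dnf^{(1)}(M_1,M_2)$, which is $C_F$ times Eq.~(15) of \cite{BBC} and is evaluated in \cite{WW}.

In case (b) the integral over $M_2$ sets $\tau_2'=\tau_2$, so that only $\Delta_1$ is nonzero. Then
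\begin{equation}
\label{Sb}
{\cal S}^{(1)}_{\rm nf}=-i\sum_{j\in\bar t}\T_1\cdot\T_j\,
\big[\varphi_j(\tau_1)-\varphi_j(\tau_1')\big],\qquad
\varphi_j=g^2(J_1,J_j),
\end{equation}
where $j$ runs over the $\bar b$ and the hard gluons of the antitop decay. Partons from a hadronic $W^-$ decay do not contribute, since an octet operator has zero expectation value in a colour singlet.

We calculate $\varphi_j$ in the antitop rest frame, dropping terms that vanish for $m_b/m\to0$. Let the top move along $\hat z$, the $b$ along $\hat b$, and parton $j$ along $\hat n_j$, with $n_j=(1,\hat n_j)$ and $\cos\theta=\hat z\cdot\hat b$. Let ${\cal C}$ be the interior of the forward cone of $x_2$. Then $\varphi_j=\as\int a_j\cdot\dd x$ along path 1, where
\begin{equation}
a_j^\mu(x)=\frac{v_2^\mu}{|\vec x|}\quad(x\notin{\cal C}),\qquad
a_j^\mu(x)=\frac{n_j^\mu}{n_j\cdot(x-x_2)}\quad(x\in{\cal C}).
\end{equation}
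We cut the path off at a small proper time $\tau_0$ and at a large length $\Lambda$ of the $b$ line. Both cutoffs cancel in (\ref{Sb}).

Suppose first that the top decays outside ${\cal C}$ and that the $b$ enters ${\cal C}$ at the point $x_2+R\,(1,\hat r)$. The top line and the two parts of the $b$ line give, in this order,
\begin{equation}
\label{three}
\frac{\varphi_j}{\as}=\coth\chi\,\ln\frac{\tau_1}{\tau_0}
+\ln\frac{R\,(1+\hat r\cdot\hat b)}{\tau_1\sinh\chi\,(1+\cos\theta)}
+\ln\frac{\Lambda\,(1-\hat b\cdot\hat n_j)}{R\,(1-\hat r\cdot\hat n_j)}.
\end{equation}
The distance $R$ cancels. To find $\hat r$, note that $x^0-\vec x\cdot\hat b$ and the part of $\vec x$ transverse to $\hat b$ are constant along the $b$ line. Thus $\hat r$ is $\hat b$ rotated towards $\hat z$ by an angle $\psi$ that obeys
\begin{equation}
R(1-\cos\psi)=\tau_1(\cosh\chi-\sinh\chi\cos\theta)-\tau_2,\qquad
R\sin\psi=\tau_1\sinh\chi\sin\theta .
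\end{equation}
In terms of $\rho=\tau_2/\tau_1$,
\begin{equation}
\label{psi}
\tan\frac\psi2=\frac{\rho_+-\rho}{\sinh\chi\sin\theta},\qquad
\rho_+=\cosh\chi-\sinh\chi\cos\theta,\qquad \rho_-=e^{-\chi}.
\end{equation}
This configuration occurs for $\rho_-<\rho<\rho_+$, where $\psi$ falls from $\theta$ to 0.

For $\rho\ge\rho_+$ the $b$ never enters ${\cal C}$. Its line gives $\ln\{2\Lambda/[\tau_1\sinh\chi\,(1+\cos\theta)]\}$, so (\ref{three}) holds with $\hat r=\hat b$. For $\rho\le\rho_-$ the top itself enters ${\cal C}$, at proper time $e^\chi\tau_2$. Since $a_j$ is a gradient there, (\ref{three}) holds with $\tau_1\to e^\chi\tau_2$ and $\hat r=\hat z$. Up to real terms independent of $\tau_1$, the three cases combine into
\begin{equation}
\label{phi}
\frac{\varphi_j}{\as}=-(\coth\chi-1)\ln\max(\rho,\rho_-)
+\ln(1+\hat r\cdot\hat b)-\ln(1-\hat r\cdot\hat n_j).
\end{equation}

Inserting (\ref{Sb}) into (\ref{time}), we find the relative correction $2\sum_j\T_1\cdot\T_j\,{\rm Im}\,\bar\varphi_j$, with
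\begin{equation}
\bar\varphi_j=z_1\Gamma\int_0^\infty\!\dd\tau_1\dd\tau_2\,e^{-z_1\tau_1-\Gamma\tau_2}\varphi_j
=\int_0^\infty\!\dd\rho\,\frac{z_1\Gamma\,\varphi_j(\rho)}{(z_1+\Gamma\rho)^2}.
\end{equation}
An integration by parts, whose boundary term is real, gives
\begin{equation}
\label{im}
2\,{\rm Im}\,\bar\varphi_j=-\int_0^\infty\!\dd\rho\,
\frac{4\kappa\rho}{(1+2\rho)^2+\kappa^2}\,\frac{\dd\varphi_j}{\dd\rho},
\qquad \kappa=\frac{2(M_1-m)}{\Gamma}.
\end{equation}

\section{CALCULATING LEADING LOGARITHMS WITH COLOUR EVOLUTION}

It remains to average (\ref{Sa}) and (\ref{Sb}) over the hard radiation. Let $O$ be a colour operator defined for every multiplicity. Let $\langle O\rangle$ be its expectation value when all real and virtual gluons of a given stage with energies above $\mu$ are included. For unrestricted radiation, the LL evolution equation \cite{evol,CH,BBF} reads
\begin{align}
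\label{evol}
\frac{\dd\langle O\rangle}{\dd\ln(1/\mu)}&=\frac{\as(\mu)}{\pi}\,\langle{\cal L}O\rangle,\\
{\cal L}O&=\sum_{\epsilon}\int\frac{\dd\Omega_n}{4\pi}
\Big[\mathbf E^aO^+_{ac}\mathbf E^c-\tfrac12\{\mathbf E^a\mathbf E^a,O\}\Big]
+i\pi\,[\mathbf V,O],\nonumber
\end{align}
with
\begin{equation}
\mathbf E^a=\sum_je_j\T_j^a,\qquad e_j=\frac{\epsilon\cdot p_j}{n\cdot p_j},\qquad
\mathbf V=\sum_{i<j}\frac{\T_i\cdot\T_j}{v_{ij}}.
\end{equation}
Here $O^+$ is the operator for the state with one more gluon, of direction $n=(1,\hat n)$ and real transverse polarization $\epsilon$. The indices $a,c$ are the colours of that gluon. The Coulomb term $\mathbf V$ runs over outgoing pairs. Their relative velocity $v_{ij}$ is 1 unless both are massive \cite{CDT}. This way of writing soft evolution, as a Lindblad equation, was discussed in \cite{NV}. The sum of real and virtual terms conserves probability, ${\cal L}1=0$.

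The evolution starts from the Born state at $\mu_h\sim m$. It ends at $\mu_s\sim\Gamma$, where ${\cal S}$ contains no large logarithm. Since $\dnf$ starts with ${\cal S}^{(1)}_{\rm nf}$, this produces all terms $\as(\as L)^n$. Corrections to the initial condition, to ${\cal L}$, or to ${\cal S}$ enter at $\as^2(\as L)^n$. We use the variable
\begin{equation}
\label{xi}
\xi=N\int_{\mu_s}^{\mu_h}\frac{\dd\mu}{\mu}\frac{\as(\mu)}{\pi}
=\frac{2N}{\beta_0}\ln\frac{\as(\mu_s)}{\as(\mu_h)},\qquad
\beta_0=\frac{11}{3}N-\frac23n_f .
\end{equation}
In general (\ref{evol}) is an infinite hierarchy. We now show that it closes on the two operators found in Section II.

For the production stage take $O=\T_1\cdot\T_2$. By (\ref{drop}) the new gluon does not appear in the operator, so $O^+_{ac}=O\,\delta_{ac}$. The bracket in (\ref{evol}) becomes $-\frac12[\mathbf E^a,[\mathbf E^a,O]]$. Generators of the gluons already present commute with every operator on the $t\bar t$ colour space, and so drop out. The identities
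\begin{equation}
[\T_1^a+\T_2^a,O]=0,\qquad [\T_1^a,[\T_1^a,O]]=N\,O
\end{equation}
then give
\begin{equation}
[\mathbf E^a,[\mathbf E^a,O]]=N\,(e_1-e_2)^2\,O .
\end{equation}
In the antitop rest frame $e_2=0$. With $w=\tanh\chi$, the angular integral is
\begin{equation}
\label{gamma}
\sum_\epsilon\int\frac{\dd\Omega_n}{4\pi}(e_1-e_2)^2
=\frac12\int_{-1}^1\!\dd c\,\frac{w^2(1-c^2)}{(1-wc)^2}=2\gamma,
\qquad \gamma=\chi\coth\chi-1 .
\end{equation}
Only $t$ and $\bar t$ are massive, so the Coulomb term is
\begin{equation}
\mathbf V=\frac12\Big(\sum_j\T_j\Big)^2-\frac12\sum_j\T_j^2+(\coth\chi-1)\,\T_1\cdot\T_2 .
\end{equation}
Each of its three parts commutes with $O$. Hence ${\cal L}O=-N\gamma\,O$ at every multiplicity, and
\begin{equation}
\label{prod}
\langle\T_1\cdot\T_2\rangle=-C_F\,e^{-\gamma\xi}.
\end{equation}

Eq.~(\ref{prod}) can be checked by following the probability $P$ that the pair is a singlet. Only the part $(e_1-e_2)\T_1^a$ of $\mathbf E^a$ changes the representation of the pair. By (\ref{gamma}), a singlet turns into an octet at the rate $2C_F\gamma\as/\pi$ per unit of $\ln\mu$. The inverse rate is smaller by the number of octet states, $N^2-1$. Thus
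\begin{equation}
\frac{\dd P}{\dd\xi}=-\frac{\gamma}{N}\Big[2C_FP-\frac{1-P}{N}\Big],\qquad
P=\frac1{N^2}+\Big(1-\frac1{N^2}\Big)e^{-\gamma\xi},
\end{equation}
and $-C_FP+(1-P)/2N$ reproduces (\ref{prod}). Singlet--octet transitions of this kind are familiar from quarkonium physics \cite{onium}.

For the antitop decay in case (b) take
\begin{equation}
O^d[f]=\sum_{j\in\bar t}\T_j^d\,f(\hat n_j),
\end{equation}
where $f$ is a function on the sphere. In its rest frame the antitop does not contribute to $\mathbf E^a$. The decay products always form an antitriplet and are now massless, so $\mathbf V$ is a number at each multiplicity and has no effect. This time the new gluon does enter the operator:
\begin{equation}
O^{d+}_{ac}=O^d\,\delta_{ac}-if^{dac}f(\hat n).
\end{equation}
The two terms contribute to the bracket in (\ref{evol})
\begin{align}
-\tfrac12[\mathbf E^a,[\mathbf E^a,O^d]]&=-\frac N2\sum_je_j^2\,\T_j^d\,f(\hat n_j),\nonumber\\
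-if^{dac}\,\mathbf E^a\mathbf E^c\,f(\hat n)&=\frac N2\sum_je_j^2\,\T_j^d\,f(\hat n),
\end{align}
where we used $[\mathbf E^a,\mathbf E^c]=if^{ach}\sum_je_j^2\T_j^h$. The polarization sum is $\sum_\epsilon e_j^2=(1+\hat n\cdot\hat n_j)/(1-\hat n\cdot\hat n_j)$. Therefore ${\cal L}O^d[f]=N\,O^d[Kf]$, with
\begin{equation}
\label{K}
(Kf)(\hat n')=\frac12\int\frac{\dd\Omega_n}{4\pi}\,
\frac{1+\hat n\cdot\hat n'}{1-\hat n\cdot\hat n'}\,\big[f(\hat n)-f(\hat n')\big].
\end{equation}
The collinear singularity cancels in the difference. This closure on a single colour charge is the counterpart of gluon reggeization in the correspondence between jet evolution and the BFKL equation \cite{MM,CH}.

The kernel $K$ is rotationally invariant, so spherical harmonics of degree $l$ are eigenfunctions. The eigenvalue $-\lambda_l$ follows by applying $K$ to $P_l(\hat n\cdot\hat n')$. One has $\lambda_0=0$, which expresses colour conservation, and for $l\ge1$
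\begin{equation}
\lambda_l=\frac14\int_{-1}^1\!\dd c\,\Big(\frac{2}{1-c}-1\Big)\big[1-P_l(c)\big]
=H_l-\frac12,\qquad H_l=\sum_{k=1}^l\frac1k .
\end{equation}
Here we used $\int_{-1}^1\dd c\,(1-P_l)/(1-c)=2H_l$.

At $\xi=0$ the only coloured decay product is the $\bar b$, which carries the antitop colour. Averaging over the decay thus replaces $O^d[f]$ by $\T_2^d\,(e^{\xi K}f)(\hat n_{\bar b})$. Contracting with $\T_1^d$ and averaging over the production with (\ref{prod}), we obtain
\begin{equation}
\label{dec}
\Big\langle\sum_{j\in\bar t}\T_1\cdot\T_j\,f(\hat n_j)\Big\rangle
=-C_F\,e^{-\gamma\xi}\,(e^{\xi K}f)(\hat n_{\bar b}).
\end{equation}
The only dependence of (\ref{phi}) on $\hat n_j$ is through $-\ln(1-c)$, with $c=\hat r\cdot\hat n_j$. Up to a constant, its Legendre expansion is $G_0(c)$, where
\begin{equation}
\label{G}
G_\xi(c)=\sum_{l=1}^\infty\frac{2l+1}{l(l+1)}\,e^{-(H_l-1/2)\,\xi}\,P_l(c).
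\end{equation}
The evolution turns $G_0$ into $G_\xi$. For $\xi>0$ the coefficients fall like $l^{-1-\xi}$, and the series converges uniformly.

\section{RESULTS}

For the double mass distribution, Eqs.~(\ref{Sa}) and (\ref{prod}) give
\begin{equation}
\label{resa}
\dnf^{\rm LL}(M_1,M_2)=
\left[\frac{\as(\mu_h)}{\as(\mu_s)}\right]^{\frac{2N}{\beta_0}\gamma}\dnf^{(1)}(M_1,M_2),
\qquad
\gamma=\frac{1+\beta^2}{2\beta}\ln\frac{1+\beta}{1-\beta}-1,
\end{equation}
with $\dnf^{(1)}$ evaluated at $\as(\mu_s)$. Setting $\mu_h=m$ and $\mu_s=\Gamma$, and expanding in $\as=\as(m)$, we have
\begin{equation}
\label{series}
\dnf^{\rm LL}=\dnf^{(1)}\Big|_{\as(m)}\;\sum_{n=0}^\infty\frac1{n!}
\Big(\frac{\as L}{\pi}\Big)^n\prod_{k=1}^n\Big(\frac{k\beta_0}{2}-N\gamma\Big).
\end{equation}
The terms without $\gamma$ amount to the choice of scale made in \cite{BBC}. Those containing $N\gamma$ are, to our knowledge, new. They show that in QCD the product of the factorizable and the one-loop non-factorizable corrections misses a logarithm already at two loops.

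For the single mass distribution, Eqs.~(\ref{phi}), (\ref{im}) and (\ref{dec}) give
\begin{align}
\label{resb}
\dnf^{\rm LL}(M_1)=-C_F\,\as(\mu_s)\,e^{-\gamma\xi}\bigg\{&
\frac{(1-\beta)^2}{\beta}\arctan\Big(\frac{1+\beta}{3-\beta}\,\kappa\Big)\nonumber\\
&-\int_{\rho_-}^{\rho_+}\!\frac{4\kappa\rho\;\dd\rho}{(1+2\rho)^2+\kappa^2}\,
\frac{\dd}{\dd\rho}\Big[\ln(1+\hat r\cdot\hat b)+G_\xi(\hat r\cdot\hat n_{\bar b})\Big]\bigg\},
\end{align}
where $\hat r(\rho)$ and $\rho_\pm$ are fixed by (\ref{psi}). We used $\coth\chi-1=(1-\beta)^2/2\beta$ and $1+2\rho_-=(3-\beta)/(1+\beta)$. One more integration by parts removes the derivative from the series.

A simplification occurs if the antitop decay is integrated over. As the antitop has spin $1/2$, the distribution of $\hat n_{\bar b}$ in $\dd\sigma_{\rm fact}$ contains only $l=0$ and $l=1$. Then $G_\xi(c)$ may be replaced by $\frac32e^{-\xi/2}c$. The part of the one-loop correction that is independent of the antitop spin is multiplied by $e^{-\gamma\xi}$, and the spin-dependent part by $e^{-(\gamma+1/2)\xi}$.

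Eq.~(\ref{resb}) passes three checks.
\begin{enumerate}
\item It is odd in $\kappa$, so its Breit--Wigner average vanishes, as required by \cite{FKM}.
\item If the antitop is made stable, only $\rho\to\infty$ matters in (\ref{phi}). The phase is then $\as[(1-\beta)^2/2\beta]\ln\tau_1$, whose coefficient is that of Eq.~(15) of \cite{MY}.
\item Take $\xi=0$, isotropic decays and small $\beta$. Then $\rho_\pm\to1$, and $\ln[2/(1+\cos\theta)]$ averages to 1, so the integral tends to $4\kappa/(9+\kappa^2)$. This cancels an identical term from the expansion of the arctangent. The braces become $(1/\beta-2)\arctan(\kappa/3)$, up to terms vanishing with $\beta$. The first term is the off-shell Coulomb correction, and the second agrees with the screening factor $(1-\beta)^2$ of \cite{CK}.
\end{enumerate}

Neither (\ref{resa}) nor (\ref{resb}) depends on spins or on the electroweak form factors. They can therefore be used as weights in a calculation of the kind described in \cite{BKLR,KSLR}:
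\begin{equation}
\label{master}
\dd\sigma=\int_0^1\!\dd\eta_1\dd\eta_2\,\Gamma_{ee}(\eta_1)\,\Gamma_{ee}(\eta_2)\;
\dd\sigma_{\rm fact}(\eta_1p_{e^+},\eta_2p_{e^-})\,\big(1+\dnf^{\rm LL}\big).
\end{equation}
Here $\Gamma_{ee}$ is the ISR structure function and $\beta$ is taken at $\eta_1\eta_2s$. Events that return to the threshold region must be cut away or treated separately. The narrow width formula of \cite{BKLR} is what remains of the integrand when both masses are integrated over, spin correlations are dropped, and only the weak corrections to production are kept.

Table~\ref{tab} indicates the size of the effect. It refers to a $b$ quark emitted along the top direction, $\theta=0$. The integral in (\ref{resb}) is then absent, and the entries follow from the closed formula by hand. At 500~GeV the new terms remove more than half of the one-loop correction. In this configuration they change the distribution one width above the pole by almost 3\%, far more than the few per mill aimed at in \cite{BKLR}. They matter for the shape of the distribution and hardly for the position of its peak, whose one-loop shift at this energy is only about 5~MeV \cite{BBC}. Since $\as(\Gamma)$ is large, sizeable subleading corrections to these numbers should be expected.

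\begin{table}
\caption{The factor $e^{-\gamma\xi}$, and the correction (\ref{resb}) for $\theta=0$ and $M_1=m+\Gamma$, without ISR. The inputs are $m=172.5$~GeV, $\as(\mu_h)=0.11$, $\as(\mu_s)=0.35$, $N=3$ and $n_f=5$, so that $\xi=0.906$.}
\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\sqrt s$ (GeV) & $\beta$ & $\gamma$ & $e^{-\gamma\xi}$ & one loop (\%) & LL (\%)\\
\hline
420 & 0.570 & 0.506 & 0.63 & $-13.8$ & $-8.7$\\
500 & 0.724 & 0.928 & 0.43 & $-4.9$ & $-2.1$\\
700 & 0.870 & 1.693 & 0.22 & $-0.95$ & $-0.21$\\
1000 & 0.939 & 2.459 & 0.11 & $-0.20$ & $-0.02$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{SUMMARY AND OUTLOOK}

We have extended the non-factorizable QCD corrections to the top mass distributions in reactions (\ref{six}) from one loop to all orders at LL accuracy. The results are Eqs.~(\ref{resa}) and (\ref{resb}). They are exact in the number of colours because of two facts. Massless partons from the production vertex leave no field inside its light cone, and soft gluon evolution closes on the colour operators that remain. The $n=1$ term of (\ref{series}) is a prediction against which a future second-order off-shell calculation can be tested.

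We have not calculated the non-logarithmic two-loop term, the other terms of order $\as^2(\as L)^n$, or hadronization effects. The masses were defined with $b$ quarks, as in the one-loop literature. A jet definition would restrict production gluons that point into the jets, and the evolution would then close only in the limit of narrow jets. Finally, the relation ${\cal L}\,\T_1\cdot\T_2=-N\gamma\,\T_1\cdot\T_2$ does not depend on the initial colour state of the pair, which suggests a similar treatment for hadron colliders.

\end{document}
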